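\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\begin{document}

\title[A short derivation of the extended Hahn kernel]
{Non-intersecting walks in a hexagon: a short derivation of the
extended Hahn kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A uniformly random rhombus tiling of an $abc$-hexagon is encoded by $a$
non-intersecting simple random walks. Johansson proved that the points
visited by these walks form a determinantal process with the extended Hahn
kernel. We give a short proof in which the Hahn polynomials enter only
through their orthonormality. One step of a walk and its adjoint both
preserve the degree of a polynomial, so they carry the orthonormal
polynomials of one line to multiples of those of the neighbouring line.
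The multiples are read off from leading coefficients. MacMahon's formula
comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $a$ and $b\le c$, and put $T=b+c$. A
\emph{configuration} is a family of $a$ walks with steps $\pm1$, no two of
which ever meet, such that walk number $j$, $0\le j<a$, has height $2j$ at
time $0$ and height $c-b+2j$ at time $T$. All configurations are given the
same probability. They are in bijection with the rhombus tilings of a
hexagon with sides $a,b,c,a,b,c$, and with the plane partitions in an
$a\times b\times c$ box, \cite{CLP}. MacMahon's formula, \cite{Sta}, says
that their number is
\begin{equation}\label{macmahon}
Z=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
=\prod_{n=0}^{a-1}\frac{n!\,(b+c+n)!}{(b+n)!\,(c+n)!}.
\end{equation}

Johansson, \cite[Theorem 3.1]{JoHahn}, showed that the space-time points
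occupied by the walks form a determinantal process, and expressed its kernel
through the associated Hahn polynomials. This is theorem \ref{main} below,
and our aim is to give it a simpler proof. The original proof diagonalizes
the matrix in the Eynard-Mehta formula, \cite{EyMe}, \cite{JoDet}, by row
operations with explicit hypergeometric coefficients. It then identifies the
resulting sums by a ${}_3F_2$ transformation, in three ranges of time. The
closest earlier proof is that of Gorin, \cite{Gor}, on which \cite{BG} and
\cite{BGR} build. There the one-time laws and the transition probabilities
are obtained from a determinant evaluation. The transition matrix is then
expanded in Hahn polynomials, in four parameter ranges, by means of two
contiguous relations, the explicit norms and dual orthogonality. Kernels of
a different form, given by double contour integrals, are derived in
\cite{Pe} and \cite{DK}.

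The proof below needs no hypergeometric identity, no formula for the
polynomials or their norms, and no prior knowledge of the law at a fixed
time. It treats all times at once. Its content is that two first order
difference operators are adjoint to each other and preserve degree. The
operators are the two-diagonal matrices of \cite[Section 2.3]{BG}, and their
action on the Hahn polynomials, claim \ref{ladder}, is known from
\cite[Section 2.2]{Gor}. Finding singular vectors by counting degrees is a
familiar device for bivariate distributions, see \cite[Section 3]{DKS}. What
we add is the observation that this device replaces all the special function
computations in the derivation of the kernel.

In section 2 we prove the version of the Eynard-Mehta formula that we need,
so that the only result taken on trust is the Lindstr\"om-Gessel-Viennot
lemma. Section 3 contains the theorem, its proof and a proof of
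(\ref{macmahon}).

\section{General framework}

We record the height $z$ at time $r$ by the integer $u=(z+r)/2$. A walk is
then a path in the directed graph on $V=\{0,\dots,T\}\times\mathbb{Z}$ with
edges from $(r,u)$ to $(r+1,u)$ and to $(r+1,u+1)$. The set
$\{r\}\times\mathbb{Z}$ is called line $r$. A configuration consists of
disjoint paths from $A_j=(0,j)$ to $B_j=(T,c+j)$, $0\le j<a$. For $P=(r,u)$
and $Q=(s,v)$, the number of paths of positive length from $P$ to $Q$ is
\begin{equation}\label{phi}
\phi(P,Q)=\binom{s-r}{v-u}\quad\text{if } r<s,\qquad
\phi(P,Q)=0\quad\text{if } r\ge s.
\end{equation}

We use the Lindstr\"om-Gessel-Viennot lemma, \cite{Li}, \cite{GV}, in its
signed form, see \cite{AZ}. Let $X_1,\dots,X_l$ (sources) and
$Y_1,\dots,Y_l$ (sinks) be vertices of an acyclic directed graph, and let
$e_{ij}<\infty$ be the number of paths from $X_i$ to $Y_j$. Then
\begin{equation}\label{lgv}
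\det(e_{ij})_{i,j=1}^l=\sum_{\sigma\in S_l}\operatorname{sgn}(\sigma)N_\sigma,
\end{equation}
where $N_\sigma$ is the number of families of vertex-disjoint paths joining
$X_i$ to $Y_{\sigma(i)}$, $1\le i\le l$.

The following is a case of the Eynard-Mehta theorem. The proof imitates, for
paths, Kenyon's computation of dimer correlations, \cite{Ke}, and ends with
a Schur complement as in \cite{BR}.

\begin{proposition}\label{em}
Let $f_n,g_n:V\to\mathbb{R}$, $0\le n<a$, have the following properties.
\begin{itemize}
\item[(i)] For $0\le r<T$ and $u\in\mathbb{Z}$,
\begin{align*}
f_n(r+1,u)&=f_n(r,u)+f_n(r,u-1),\\
g_n(r,u)&=g_n(r+1,u)+g_n(r+1,u+1).
\end{align*}
\item[(ii)] On line $0$, $f_n$ vanishes off the points $A_j$. On line $T$,
$g_n$ vanishes off the points $B_j$.
\item[(iii)] $\sum_u f_n(T,u)g_m(T,u)=\delta_{n,m}$.
\end{itemize}
Then distinct points $P_1,\dots,P_k$ on the lines $1,\dots,T-1$ are all
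occupied with probability $\det(K(P_i,P_j))_{i,j=1}^k$, where
\begin{equation}\label{K}
K(P,Q)=-\phi(P,Q)+\sum_{n=0}^{a-1}g_n(P)f_n(Q).
\end{equation}
Moreover $Z\det F\det G=1$, where $F=(f_n(A_j))_{n,j}$ and
$G=(g_n(B_j))_{j,n}$.
\end{proposition}

\begin{proof}
Replace each $P_i$ by an edge $P_i^-\to P_i^+$, where $P_i^-$ receives the
edges into $P_i$ and $P_i^+$ emits the edges out of it. Apply (\ref{lgv})
with sources $A_0,\dots,A_{a-1},P_1^+,\dots,P_k^+$ and sinks
$B_0,\dots,B_{a-1},P_1^-,\dots,P_k^-$. A disjoint family uses none of the
$k$ new edges, and adding them joins it into $a$ disjoint paths from line
$0$ to line $T$. These keep their order, so the one from $A_j$ ends at
$B_j$. Deleting the new edges undoes this. Thus the disjoint families
correspond bijectively to the configurations that visit every $P_i$; let
$Z_k$ be their number. Each of the $a$ joined paths accounts for one cycle
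of $\sigma\in S_{a+k}$, so $\operatorname{sgn}(\sigma)=(-1)^k$ and
\begin{equation*}
(-1)^kZ_k=\det\begin{pmatrix}
\phi(A_i,B_j)&\phi(A_i,P_j)\\ \phi(P_i,B_j)&\phi(P_i,P_j)
\end{pmatrix}.
\end{equation*}

By (i) and (ii), $\sum_jf_n(A_j)\phi(A_j,Q)=f_n(Q)$ for $Q$ off line $0$,
and $\sum_j\phi(Q,B_j)g_n(B_j)=g_n(Q)$ for $Q$ off line $T$. Multiply the
first block row by $F$ from the left, and the first block column by $G$ from
the right. The upper left block becomes the identity by (ii) and (iii), and
we get
\begin{equation*}
(-1)^kZ_k\det F\det G=\det\begin{pmatrix}
I&f_n(P_j)\\ g_n(P_i)&\phi(P_i,P_j)
\end{pmatrix}=\det(-K(P_i,P_j))_{i,j=1}^k.
\end{equation*}
For $k=0$ this reads $Z\det F\det G=1$. Hence $Z_k/Z=\det(K(P_i,P_j))$.
\end{proof}

\section{The extended Hahn kernel}
\subsection{Derivation of the kernel}

We put $1/k!=0$ for integers $k<0$, so that
\begin{equation}\label{fact}
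\frac1{(k-1)!}=\frac k{k!}\qquad\text{for all }k\in\mathbb{Z}.
\end{equation}
Let $N,\alpha,\beta\ge0$ be integers. The normalized associated Hahn
polynomials $q^{(\alpha,\beta)}_{n,N}$, of degrees $0\le n\le N$, are the
orthonormal polynomials for the weight
\begin{equation}\label{weight}
w^{(\alpha,\beta)}_N(x)=\frac1{x!\,(x+\alpha)!\,(N+\beta-x)!\,(N-x)!}
\end{equation}
on $\{0,\dots,N\}$, with leading coefficients of sign $(-1)^n$. This
determines them, and it is all that we use. Their classical closed form is
recalled in section 3.2.

We follow the notation of \cite{JoHahn}. Put $a_r=|c-r|$ and $b_r=|b-r|$,
and define $\alpha_r$, $\gamma_r$, $\omega_r$ and $\tilde\omega_r$ by the
table
\begin{equation*}
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c}
 &0\le r\le b&b\le r\le c&c\le r\le T\\ \hline
\alpha_r&-r&r-2b&r-2b\\
\gamma_r&a-1+r&a-1+b&a-1+T-r\\
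\omega_r(x)&\frac1{(b_r+x)!(\gamma_r+a_r-x)!}&\frac1{x!(\gamma_r+a_r-x)!}
&\frac1{x!(\gamma_r-x)!}\\
\tilde\omega_r(x)&\frac1{x!(\gamma_r-x)!}&\frac1{(b_r+x)!(\gamma_r-x)!}
&\frac1{(b_r+x)!(\gamma_r+a_r-x)!}
\end{array}
\end{equation*}
By parity, every height at time $r$ has the form $\alpha_r+2x$ with
$x\in\mathbb{Z}$.

\begin{theorem}[Johansson]\label{main}
The points $(\text{time},\text{height})$ occupied by the walks form a
determinantal point process with correlation kernel
\begin{multline}\label{KH}
K_H(r,\alpha_r+2x;s,\alpha_s+2y)=-\phi_{r,s}(\alpha_r+2x,\alpha_s+2y)\\
+\sum_{n=0}^{a-1}
\sqrt{\frac{(a+s-1-n)!\,(a+b+c-r-1-n)!}{(a+r-1-n)!\,(a+b+c-s-1-n)!}}\\
\times q_{n,\gamma_r}^{(b_r,a_r)}(x)\,q_{n,\gamma_s}^{(b_s,a_s)}(y)\,
\omega_r(x)\,\tilde\omega_s(y),
\end{multline}
where $0<r,s<b+c$ and $x,y\in\mathbb{Z}$. Here
$\phi_{r,s}(z,z')=\binom{s-r}{(z'-z+s-r)/2}$ for $r<s$, and
$\phi_{r,s}=0$ for $r\ge s$.
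\end{theorem}

In the arXiv text of \cite{JoHahn} the $-s$ in the last factorial is
missing. This is a misprint: without it the expected number of particles at
time $1$ would be $1/\sqrt2$ when $a=b=c=1$. The $-s$ is present in
\cite[Section 5]{JN}.

\begin{proof}
We work in the coordinate $u$ of section 2. For $0\le r\le T$ and
$u\in\mathbb{Z}$ let
\begin{equation}\label{LR}
L_r(u)=\frac1{u!\,(a-1+r-u)!},\qquad
R_r(u)=\frac1{(b-r+u)!\,(a-1+c-u)!}.
\end{equation}
The product $L_rR_r$ is positive for $\max(0,r-b)\le u\le a-1+\min(r,c)$,
which holds for at least $a$ integers, and it is zero elsewhere. Hence
\begin{equation*}
\langle p,q\rangle_r=\sum_{u\in\mathbb{Z}}p(u)q(u)L_r(u)R_r(u)
\end{equation*}
is an inner product on the real polynomials of degree less than $a$. Let
$p^r_0,\dots,p^r_{a-1}$ be its orthonormal polynomials, with positive
leading coefficients.

Let $0\le r<T$ and let $p,q$ be polynomials. By (\ref{fact}), one step
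forwards or backwards gives, for every $u\in\mathbb{Z}$,
\begin{equation}\label{step}
\begin{aligned}
(L_rp)(u)+(L_rp)(u-1)&=L_{r+1}(u)\,(U_rp)(u),\\
(R_{r+1}q)(u)+(R_{r+1}q)(u+1)&=R_r(u)\,(D_rq)(u),
\end{aligned}
\end{equation}
where
\begin{equation}\label{UD}
\begin{aligned}
(U_rp)(u)&=(a+r-u)\,p(u)+u\,p(u-1),\\
(D_rq)(u)&=(b-r+u)\,q(u)+(a-1+c-u)\,q(u+1).
\end{aligned}
\end{equation}

\begin{claim}\label{ladder}
Let $0\le r<T$ and $0\le n<a$. Then $U_rp^r_n=\lambda p^{r+1}_n$ and
$D_rp^{r+1}_n=\lambda p^r_n$, where
\begin{equation*}
\lambda=\sqrt{(a+r-n)(a-1+T-r-n)}.
\end{equation*}
\end{claim}

\begin{proof}
Sum the first line of (\ref{step}) against $R_{r+1}q$ and the second against
$L_rp$. The left sides agree after a shift of $u$, so
\begin{equation}\label{adj}
\langle U_rp,q\rangle_{r+1}=\langle p,D_rq\rangle_r.
\end{equation}
By (\ref{UD}), up to terms of lower degree,
\begin{equation}\label{lead}
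U_ru^n=(a+r-n)u^n+\cdots,\qquad D_ru^n=(a-1+T-r-n)u^n+\cdots.
\end{equation}
Both coefficients are positive, so $U_r$ and $D_r$ preserve the degree of
every polynomial of degree less than $a$.

If $\deg q<n$, then
$\langle U_rp^r_n,q\rangle_{r+1}=\langle p^r_n,D_rq\rangle_r=0$. As
$U_rp_n^r$ has degree $n$, it follows that $U_rp^r_n=\lambda p^{r+1}_n$ for
some $\lambda$. In the same way $D_rp^{r+1}_n=\lambda'p^r_n$, and
(\ref{adj}) with $p=p^r_n$, $q=p^{r+1}_n$ gives $\lambda=\lambda'$. Let
$\kappa>0$ be the leading coefficient of $p^r_n$ divided by that of
$p^{r+1}_n$. By (\ref{lead}),
\begin{equation*}
\lambda=(a+r-n)\,\kappa>0,\qquad \lambda=(a-1+T-r-n)\,\kappa^{-1}.
\end{equation*}
Multiplying these two equations proves the claim.
\end{proof}

The number $\lambda$ equals $\rho_n(r+1)/\rho_n(r)$, where
\begin{equation*}
\rho_n(r)=\sqrt{\frac{(a-1+r-n)!}{(a-1+T-r-n)!}}.
\end{equation*}
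So (\ref{step}) and the claim say that the functions
\begin{equation}\label{fg}
f_n(r,u)=\rho_n(r)L_r(u)p^r_n(u),\qquad
g_n(r,u)=\rho_n(r)^{-1}R_r(u)p^r_n(u)
\end{equation}
have property (i) of proposition \ref{em}. Property (ii) holds because $L_0$
is supported on $\{0,\dots,a-1\}$ and $R_T$ on $\{c,\dots,c+a-1\}$. Property
(iii) is the orthonormality of the $p^T_n$. The process is therefore
determinantal with kernel
\begin{multline}\label{Ku}
K((r,u),(s,v))=-\phi((r,u),(s,v))\\
+\sum_{n=0}^{a-1}\frac{\rho_n(s)}{\rho_n(r)}\,
p^r_n(u)\,p^s_n(v)\,R_r(u)\,L_s(v).
\end{multline}

It remains only to change notation. The height $\alpha_r+2x$ corresponds to
$u=x+\max(0,r-b)$, and the arguments of the four factorials in (\ref{LR}),
in order, become
\begin{equation*}
\begin{array}{lllll}
x,&\gamma_r-x,&b_r+x,&\gamma_r+a_r-x&\quad\text{if }0\le r\le b,\\
b_r+x,&\gamma_r-x,&x,&\gamma_r+a_r-x&\quad\text{if }b\le r\le c,\\
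b_r+x,&\gamma_r+a_r-x,&x,&\gamma_r-x&\quad\text{if }c\le r\le T.
\end{array}
\end{equation*}
Thus $L_r(u)=\tilde\omega_r(x)$, $R_r(u)=\omega_r(x)$ and
$L_r(u)R_r(u)=w^{(b_r,a_r)}_{\gamma_r}(x)$. By uniqueness of orthonormal
polynomials, $p^r_n(u)=(-1)^nq^{(b_r,a_r)}_{n,\gamma_r}(x)$. In (\ref{Ku})
the two signs cancel, $\rho_n(s)/\rho_n(r)$ is the square root in
(\ref{KH}), and $\phi$ becomes $\phi_{r,s}$ by (\ref{phi}). So (\ref{Ku}) is
(\ref{KH}).
\end{proof}

As in \cite{JoHahn}, the proof also yields MacMahon's formula. The weight
$L_0R_0$ is supported on exactly $a$ points, so the square matrix
$\bigl(p^0_n(j)\sqrt{L_0(j)R_0(j)}\,\bigr)_{n,j=0}^{a-1}$ is orthogonal.
Hence, by (\ref{fg}),
\begin{align*}
(\det F)^2=\prod_{n=0}^{a-1}\rho_n(0)^2\,\frac{L_0(n)}{R_0(n)}
&=\prod_{n=0}^{a-1}\frac{(b+n)!\,(a-1+c-n)!}{n!\,(a-1+T-n)!}\\
&=\prod_{n=0}^{a-1}\frac{(b+n)!\,(c+n)!}{n!\,(T+n)!}.
\end{align*}
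The same reasoning on line $T$ gives
$(\det G)^2=\prod_n\rho_n(T)^{-2}R_T(c+n)/L_T(c+n)$. This is the product
above with $b$ and $c$ interchanged, so it equals $(\det F)^2$. Now
$Z=|\det F\det G|^{-1}$ is (\ref{macmahon}).

\subsection{Some remarks about the proof}

The functions (\ref{LR}) have a geometric origin. Extend the four
non-vertical sides of the hexagon to a parallelogram. In the coordinates
$(r,u)$ its two new corners are $(1-a,0)$ and $(T+a-1,c+a-1)$. Up to factors
that depend only on $r$, $L_r(u)$ counts the paths from the first corner to
$(r,u)$, and $R_r(u)$ counts the paths from $(r,u)$ to the second. So the
Hahn weight on line $r$ is proportional to the law of a \emph{single} walk
joining the two corners, and $U_r/(a+r)$ and $D_r/(a-1+T-r)$ are the
backward and forward transition operators of that walk. The three ranges of
$r$ in the theorem appear only because the coordinate $x$ and the parameter
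$\gamma_r$ are measured from the boundary of the hexagon.

For computations with (\ref{KH}) one can insert the classical formula, see
\cite{Niki} and \cite{JoHahn},
\begin{equation*}
q^{(\alpha,\beta)}_{n,N}(x)=\frac{(-N-\beta)_n(-N)_n}{d\;n!}\,
{}_3F_2\left(\begin{matrix}-n,\ n-2N-\alpha-\beta-1,\ -x\\
-N-\beta,\ -N\end{matrix}\,;\,1\right),
\end{equation*}
where $(t)_n=t(t+1)\cdots(t+n-1)$ and $d>0$ is given by
\begin{equation*}
d^2=\frac{(\alpha+\beta+N+1-n)_{N+1}}
{(\alpha+\beta+2N+1-2n)\,n!\,(\beta+N-n)!\,(\alpha+N-n)!\,(N-n)!}.
\end{equation*}
In \cite{JoHahn} this formula serves as the definition, and orthonormality
for (\ref{weight}) is quoted as a known fact. The leading coefficient is
$(n-2N-\alpha-\beta-1)_n/(d\,n!)$, which has sign $(-1)^n$ for $n\le N$.
Hence the polynomials in theorem \ref{main} are exactly those of
\cite{JoHahn}, signs included.

\end{document}
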